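\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{SUPERSYMMETRIC HYBRID INFLATION\\ WITH A GENERIC K\"AHLER POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard, shifted and smooth versions of supersymmetric hybrid inflation work only if the K\"ahler potential is tuned or has a special form. A new version, called dihedral hybrid inflation, is constructed in which this is not needed. Its unified gauge group is $SU(4)_c\times SU(2)_L\times SU(2)_R$. Both the superpotential and the K\"ahler potential are the most general ones allowed by exact symmetries, and the Planck suppressed K\"ahler couplings of the inflationary sector may be of order unity, subject to two sign conditions. The inflaton is the direction of a $D_4$ doublet and its slope arises at tree level. The slow roll equation is solved in closed form and gives $n_s\approx1-3/(2N_*)\approx0.968$. Operators of all higher dimensions are estimated and the leading one-loop correction is calculated. In an explicit example, their coefficients affect $n_s$ about four orders of magnitude less than in the earlier versions. The example has its Higgs expectation value at the unification scale and needs no inflationary coupling constant below $0.1$. The unified group stays broken until the system reaches a supersymmetric vacuum, so that no monopoles are formed by the Kibble mechanism. Estimates of reheating and leptogenesis are also given.
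\end{abstract}

\section{Hybrid Inflation and Supergravity}
\label{sec:intro}

\subsection{The Standard, Shifted and Smooth Versions}
\label{subsec:old}

A serious weakness of supersymmetric (SUSY) hybrid inflation \cite{linde,copeland,dss} is that its predictions depend strongly on an unknown supergravity (SUGRA) coupling. The scenario was reviewed by Lazarides \cite{laz} together with its shifted \cite{shifted} and smooth \cite{smooth} extensions, which avoid the monopoles of grand unified theories (GUTs). In all three versions, an R-symmetry makes the superpotential $W$ linear in a singlet $S$, which is the inflaton. However, no linearly realized symmetry can forbid the term $\alpha|S|^4$ in the K\"ahler potential $K$. (We put $m_P=2.44\times10^{18}~{\rm GeV}$ equal to unity.) This term adds $-4\alpha$ to the slow roll parameter $\eta$, and Ref.~\cite{laz} therefore assumes $|\alpha|\lesssim10^{-3}$.

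Present data make the problem sharper. The spectral index is \cite{data}
\begin{equation}
n_s=0.9682\pm0.0032\quad{\rm or}\quad n_s=0.9728\pm0.0029,
\label{eq:data}
\end{equation}
from the cosmic microwave background (CMB) alone or with the DESI data added. Write $V=V_0(1+U)$, with $dU/d\sigma=A\sigma^{-p-1}-4\alpha\sigma$ for $\sigma=\sqrt2|S|$ well above its final value. Here $p=0$ in the standard and shifted versions and $p=4$ in the smooth one. At a fixed number of e-foldings $\int d\sigma/U'$, the $\alpha$ term displaces $\sigma$ by $-2\alpha\sigma^{p+3}/[(p+2)A]$. Since $n_s\approx1+2U''$, we find, to first order,
\begin{equation}
\delta n_s=-4(p+3)\alpha,
\label{eq:oldsens}
\end{equation}
which is $-12\alpha$ or $-28\alpha$. So, $\alpha$ must be fixed to a few parts in $10^4$.

\subsection{Earlier Remedies}
\label{subsec:earlier}

Most later work keeps $K$ special. The spectral index is fitted with a small $\alpha$ \cite{nonmin}, or with soft terms and a minimal $K$ \cite{soft}. Alternatively, one gives $K$ a shift or Heisenberg symmetry which $W$ does not share \cite{shiftsym}, or another particular form, as in the recent smooth and shifted models of Ref.~\cite{recent}. In Ref.~\cite{vector}, $\alpha\sim1$ is tolerated, but at the price of a vector condensate with a specially chosen, rapidly varying gauge kinetic function.

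The work closest to ours is by Cohn and Stewart \cite{stewartcohn}. They proposed that a non-Abelian discrete symmetry can make the inflaton an accidental pseudo-Goldstone boson and also mark the points where inflation ends. They built hybrid and mutated hybrid models on this idea, which we adopt. In these models, the vacuum energy comes from an unspecified hidden sector, and the final vacuum and reheating lie outside the effective theory. Ross and Germ\'an \cite{ross} used a $D_4$ doublet, as we do. Their slope comes from the higher order terms themselves, and $n_s$ is fitted by choosing a mediator mass. The models of Ref.~\cite{pngb} postulate an approximate continuous symmetry. Baumann and Green \cite{baryon} made it accidental and stressed that protecting the inflaton tends to make its coupling to the waterfall fields too weak. Their solution needs a small coupling and a hierarchy among allowed superpotential terms. Finally, the potential $V_0(1-\sigma_0^2/\sigma^2)$ and its index $1-3/(2N_*)$, which we will meet as a limit, are known from mutated hybrid inflation \cite{mutated}.

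We will construct a GUT model in which $W$ and $K$ are both generic, $n_s$ is predicted and agrees with Eq.~(\ref{eq:data}), and the same superpotential supplies the vacuum energy, the slope and a monopole-free exit to a SUSY vacuum. We know of no earlier model with all these properties. The new ingredient is a gauged $U(1)$ under which two $D_4$ doublets have opposite charges. It allows renormalizable couplings between the inflaton and the waterfall fields, while it postpones the dangerous terms in $\partial W/\partial S$ to the eighth degree.

\section{Dihedral Hybrid Inflation in a Concrete SUSY GUT}
\label{sec:model}

\subsection{The Symmetries and the Superpotential}
\label{subsec:W}

We start from the Pati-Salam (PS) model of Ref.~\cite{laz}, with gauge group $G_{PS}=SU(4)_c\times SU(2)_L\times SU(2)_R$. It is broken by $\bar H^c=(4,1,2)$ and $H^c=(\bar4,1,2)$ along their neutral components $\bar\nu^c_H$, $\nu^c_H$. The matter superfields $F$, $F^c$, the electroweak Higgs superfield $h$, the sextet $G$ and the Peccei-Quinn (PQ) singlets $\bar N$, $N$ keep their couplings
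\begin{equation}
hFF^c,\quad\bar H^c\bar H^cF^cF^c,\quad G\bar H^c\bar H^c,\quad GH^cH^c,\quad N^2h^2,\quad\bar N^2N^2.
\label{eq:ps}
\end{equation}
The non-zero R charges are $1$ for $W$ and $G$, and $1/2$ for $F$, $F^c$, $N$. The non-zero PQ charges are $1$ for $h$, $\bar N$ and $-1$ for $F$, $N$. We also keep matter parity and the $Z_2$ symmetry of the smooth version, under which $H^c$ is odd.

We now add a gauge symmetry $U(1)_X$, without a Fayet-Iliopoulos term, and the dihedral group $D_4$. The latter is generated by the reflection $(\Phi_1,\Phi_2)\to(\Phi_1,-\Phi_2)$ and the exchange $\Phi_1\leftrightarrow\Phi_2$. The superfield $S$ is replaced by the following $G_{PS}$ singlets, where the pairs of signs are the parities under these two generators:
\begin{equation}
\begin{array}{c|ccccccc}
 &S_{1,2,3}&Y_+&Y_-&\Phi&\Psi&\Sigma&\chi\\ \hline
D_4&(+,+)&(-,+)&(-,-)&{\bf2}&{\bf2}&(+,+)&(+,+)\\
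X&0&0&0&1&-1&-1&1\\
R&1&1&1&0&0&0&1/2\\
Z_2&+&-&-&+&-&+&+
\end{array}
\label{eq:charges}
\end{equation}
They carry no PQ charge. The $X$ charges are vector-like, so there are no gauge anomalies. The superfield $\chi$ serves only this purpose. We take it odd under matter parity, so that it is a fourth heavy singlet neutrino with mass from $\Sigma^2\chi^2$.

No R charge is negative. Thus $W$ is linear in $S_i$, $Y_\pm$ to all orders, and their coefficients contain only R-neutral fields. The PQ symmetry excludes $h$ and $\bar N$ from these coefficients. The charged components of $\bar H^c$, $H^c$ are absorbed by the gauge multiplets or pair up with $G$. We set them to zero together with $G$. As usual, we also place $F$, $F^c$, $h$, $\bar N$, $N$, $\chi$ at the origin, assuming that those which are light have a non-negative Hubble induced ${\rm mass}^2$. We define
\begin{equation}
u=\bar\nu^c_H\nu^c_H,\quad I=\Sigma^2(\Phi_1^2+\Phi_2^2),\quad J=\Phi_1\Psi_1+\Phi_2\Psi_2,\quad J_\pm=\Phi_1\Psi_2\pm\Phi_2\Psi_1.
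\end{equation}

Consider a monomial with $n_u$, $n_\Phi$, $n_\Psi$, $n_\Sigma$ factors of $u$, $\Phi$, $\Psi$, $\Sigma$ which multiplies $S_i$ or $Y_\pm$. Gauge invariance gives $n_\Phi=n_\Psi+n_\Sigma$, so its degree is $2(n_u+n_\Psi+n_\Sigma)$. The element $-1$ of $D_4$ makes $n_\Phi+n_\Psi$, and thus $n_\Sigma$, even. By $Z_2$ invariance, $n_u+n_\Psi$ is even for $S_i$ and odd for $Y_\pm$. The possible degrees are therefore $0,4,8,\dots$ for $S_i$ and $2,6,\dots$ for $Y_\pm$.

At degree two, only $Y_\pm J_\pm$ are allowed. At degree four, the invariants are $u^2$, $I$, $uJ$, $J^2$ and $J_\pm^2$. The terms $S_iJ_\pm^2$ are removed by shifting $Y_\pm$. We normalize the fields canonically at the origin. A unitary rotation of the $S_i$ then removes $I$ from two of the $W_i=\partial W/\partial S_i$, and $u^2$ from one of these two. So, up to higher degrees, the most general superpotential is
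\begin{equation}
W=\sum_{i=1}^3S_iW_i+\lambda_+Y_+J_++\lambda_-Y_-J_-,
\label{eq:W}
\end{equation}
\begin{align}
W_1&=-\mu^2+buJ+cJ^2,\nonumber\\
W_2&=-\mu_2^2+au^2+b_2uJ+c_2J^2,\label{eq:Wi}\\
W_3&=-\mu_3^2+dI+a_3u^2+b_3uJ+c_3J^2.\nonumber
\end{align}
Let $u=v^2$, $I=f^4$ solve $W_2=W_3=0$ at $J=0$. By rephasing the fields, we make $\mu$, $b$, $\lambda_\pm$, $v$, $f$ positive. The three mass parameters are taken to be of the same order, which defines our expansion parameter $\varepsilon$:
\begin{equation}
v,\ f=O(\varepsilon),\qquad\mu^2,\ \mu_2^2,\ \mu_3^2=O(\varepsilon^4),\qquad\varepsilon\sim10^{-2}.
\end{equation}
All estimates below refer to small $\varepsilon$ at fixed dimensionless couplings.

\subsection{The Inflationary Valley}
\label{subsec:valley}

We first use Eq.~(\ref{eq:W}) in global SUSY, with $S_i=Y_\pm=0$. Introducing a complex angle $\theta$, we write
\begin{equation}
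\Phi=\phi\,(\cos\theta,\ \sin\theta),\qquad\Psi=\phi^{-1}(J\cos\theta-J_-\sin\theta,\ J\sin\theta+J_-\cos\theta).
\end{equation}
The D-flat directions are then described by $u$, $I$, $\theta$, $J$, $J_-$, and
\begin{equation}
J_+=J\sin2\theta+J_-\cos2\theta.
\end{equation}
The potential is $\sum_i|W_i|^2+\lambda_+^2|J_+|^2+\lambda_-^2|J_-|^2$. It is quadratic in $J_-$, and minimization with respect to this variable gives exactly
\begin{equation}
V=\sum_i|W_i|^2+\Lambda^2|J|^2,\qquad\Lambda^2=\frac{s+t}{\lambda_+^{-2}+\lambda_-^{-2}(1-s+t)},
\label{eq:V}
\end{equation}
where $s=\sin^2(2\,{\rm Re}\,\theta)$ and $t=\sinh^2(2\,{\rm Im}\,\theta)$.

The mechanism can be read from Eq.~(\ref{eq:V}). Away from the axes $\sin2\theta=0$, the last term holds $J$ near zero. The two variables $u$, $I$ can then cancel only two of the three $W_i$, and the energy density $\mu^4$ remains. On the axes, $J$ is released and can cancel $W_1$ too.

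For $|J|\ll v^2$, we have $u\approx v^2$, $I\approx f^4$ and $V=|\mu^2-bv^2J|^2+\Lambda^2|J|^2$, where the $J$-dependent part has relative corrections $O(J/v^2)$. The minimum lies at
\begin{equation}
J=\frac{\mu^2bv^2}{\Lambda^2+b^2v^4},\qquad V=\frac{\mu^4\Lambda^2}{\Lambda^2+b^2v^4}.
\label{eq:min}
\end{equation}
We will see in Sec.~\ref{subsec:sugra} that SUGRA fixes ${\rm Im}\,\theta=0$. Then $\Lambda^{-2}=\lambda^{-2}s^{-1}-\lambda_-^{-2}$, with $\lambda^{-2}=\lambda_+^{-2}+\lambda_-^{-2}$. Absorbing a constant in $V_0\approx\mu^4$, we obtain
\begin{equation}
V=V_0(1+U),\qquad U=-\frac{\Delta}{\sin^22\theta},\qquad\Delta=\frac{b^2v^4}{\lambda^2}=O(\varepsilon^4),
\label{eq:U}
\end{equation}
for $s\gg\Delta$. Slow roll will turn out to end at $s=O(\varepsilon)$. So this condition holds throughout, and $J=O(\varepsilon^6/s)$ is indeed much smaller than $v^2$.

At $\Psi=0$, D-flatness gives
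\begin{equation}
|\bar\nu^c_H|^2=|\nu^c_H|^2=|u|,\qquad|\Phi|^2=|\Sigma|^2=\left[\,|I|\cosh(2\,{\rm Im}\,\theta)\right]^{1/2}.
\label{eq:dflat}
\end{equation}
The kinetic term on the valley is thus $f^2|\partial\theta|^2$, and the normalized inflaton is $\sigma=\sqrt2f\theta$. The motion of $\Psi$ changes this term by a negligible fraction $O(\varepsilon^8/s^3)$.

The modes $u$, $I$ have masses $O(\varepsilon^3)$, and the two modes of $\Psi$ have masses of at least $\lambda f\sqrt s$. All these are far above the Hubble parameter $H=\mu^2/\sqrt3=O(\varepsilon^4)$. Note that $G_{PS}$ is broken at the scale $v$ along the whole valley.

\subsection{The Inflationary Observables}
\label{subsec:obs}

Since $(ds/d\sigma)^2=8s(1-s)/f^2$, the number of e-foldings from a given $s$ to the axis is
\begin{equation}
N_e=\frac{f^2}{8}\int_0^s\frac{dx}{x(1-x)\,dU/dx}=\frac{f^2L(s)}{8\Delta},\qquad L(s)=-\ln(1-s)-s.
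\label{eq:N}
\end{equation}
The slow roll parameters are
\begin{equation}
\epsilon=\frac{4\Delta^2(1-s)}{f^2s^3},\qquad
\eta=\frac{4}{f^2}\left[(1-2s)\frac{dU}{ds}+2s(1-s)\frac{d^2U}{ds^2}\right]=-\frac{4\Delta(3-2s)}{f^2s^2}.
\label{eq:eta}
\end{equation}
Slow roll ends when $\eta=-1$, at $s_e\approx\sqrt{12\Delta}/f$, where $N_e\approx3/4$. Let $s_*$ and $N_*$ refer to the horizon exit of the pivot scale $0.05~{\rm Mpc}^{-1}$. Eliminating $\Delta$ and using $\epsilon\ll|\eta|$, we find, to leading order in slow roll,
\begin{equation}
n_s=1-\frac{3g(s_*)}{2N_*},\qquad g(s)=\frac{2(3-2s)L(s)}{3s^2}=1+\frac23\sum_{n\ge2}\frac{(n-1)s^n}{(n+1)(n+2)}.
\label{eq:ns}
\end{equation}
The series has no linear term and its coefficients are positive. Hence $1\le g\le g(1/2)\approx1.030$ for $s_*\le1/2$. By Eq.~(\ref{eq:N}), this range corresponds to the inequality
\begin{equation}
\frac b\lambda\le\frac{f}{v^2}\left(\frac{L(1/2)}{8N_*}\right)^{1/2},
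\label{eq:range}
\end{equation}
which we assume from now on. Within it, the superpotential couplings move $n_s$ by less than $10^{-3}$ at fixed $N_*\approx48$. Moreover, at least half of the circle of real $\theta$ yields $N_*$ or more e-foldings.

The tensor-to-scalar ratio, the scalar amplitude and the running are
\begin{equation}
r=\frac{(1-s_*)L_*^2f^2}{s_*^3N_*^2},\qquad A_s=\frac{2\mu^4}{3\pi^2r},\qquad
\frac{dn_s}{d\ln k}=-\frac{2(3-s_*)(1-s_*)L_*^2}{s_*^4N_*^2},
\label{eq:As}
\end{equation}
with $L_*=L(s_*)$. For matter-like oscillations after inflation and reheat temperature $T_r$, the standard relation \cite{planck} becomes
\begin{equation}
N_*\approx48.3+\frac13\ln\frac{T_r}{10^9~{\rm GeV}}+\frac23\ln\frac{\mu}{3\times10^{14}~{\rm GeV}}.
\end{equation}

We take $N_*=48$ and $s_*=1/2$, so that $A_s\approx1.04\times10^3\mu^4/f^2$. If there is literally one scale, $\mu^2=v^4=f^4$, the measured $A_s=2.1\times10^{-9}$ \cite{planck} gives $v\approx2.7\times10^{16}~{\rm GeV}$. This practically coincides with the SUSY GUT value $2.86\times10^{16}~{\rm GeV}$.

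For a definite example, we put $v=f=2.86\times10^{16}~{\rm GeV}$, i.e., $f^2\approx1.37\times10^{-4}$. The right hand side of Eq.~(\ref{eq:range}) is then $1.91$, and we choose
\begin{equation}
\begin{gathered}
a=d=2,\qquad c=1,\qquad\lambda_\pm=0.1,\qquad b=0.135,\\
\mu=3.15\times10^{14}~{\rm GeV},\qquad\mu_2=\mu_3=4.74\times10^{14}~{\rm GeV}.
\end{gathered}
\label{eq:example}
\end{equation}
The other couplings in Eq.~(\ref{eq:Wi}) do not enter the observables at given $v$, $f$, and we set them to zero only for simplicity. We obtain $s_*\approx1/2$, $s_e\approx0.08$, $H\approx2.3\times10^{10}~{\rm GeV}$, the measured $A_s$, and
\begin{equation}
n_s\approx0.968,\qquad\frac{dn_s}{d\ln k}\approx-6.5\times10^{-4},\qquad r\approx9\times10^{-9}.
\label{eq:pred}
\end{equation}
This index equals the first value in Eq.~(\ref{eq:data}) and lies $1.7$ standard deviations below the second. The next order in slow roll and the uncertainty of one or two e-foldings at the end of inflation each affect it at the level of $10^{-3}$.

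\section{Protection of the Inflationary Valley}
\label{sec:protection}

\subsection{Supergravity Corrections}
\label{subsec:sugra}

We now include in $K$ and $W$ all the terms allowed by the symmetries. We assume that they form convergent power series with coefficients at most of order unity in Planck units. Three coefficients need names:
\begin{equation}
K\supset\alpha|S_1|^4+|S_1|^2\left(k_\Phi|\Phi|^2+k_\Sigma|\Sigma|^2\right).
\end{equation}
We will show that the above results survive provided that
\begin{equation}
\alpha<0,\qquad k_\Phi+k_\Sigma<2,
\label{eq:signs}
\end{equation}
with margins of order unity.

Denote $S_i$, $Y_\pm$ collectively by $X^A$. The R-symmetry makes the potential stationary with respect to these fields at $X^A=0$. There, $W$ and its derivatives with respect to the R-neutral fields vanish. The SUGRA potential is then exactly
\begin{equation}
V=e^KK^{A\bar B}W_AW_B^*+\hbox{D-terms},\qquad W_A=\partial W/\partial X^A.
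\label{eq:sugra}
\end{equation}
The D-terms are $O(H^2)$ and contribute $O(H^4)=O(\varepsilon^8V)$, so we may stay on the D-flat directions. We examine in turn the part of $V$ without $\Psi$, the part with $\Psi$, and the stability of $X^A=0$.

It is convenient to remove first the $\Psi$-independent parts of $W_\pm=\partial W/\partial Y_\pm$. By the symmetries, they are invariant multiples of $u\Sigma^2\Phi_1\Phi_2$ and $u\Sigma^4\Phi_1\Phi_2(\Phi_1^2-\Phi_2^2)$ respectively. They are cancelled, order by order, by the covariant shift
\begin{equation}
\Psi_n\to\Psi_n+u\Sigma^2\left(P\,\Phi_n+P'\,\Sigma^2\Phi_n^3\right),\qquad n=1,2,
\end{equation}
with suitable invariant series $P$, $P'$. This leaves Eqs.~(\ref{eq:W}) and (\ref{eq:Wi}) unchanged. From now on, $W_\pm=0$ at $\Psi=0$.

At $\Psi=0$, the leading effect of $e^KK^{A\bar B}$ on ${\rm Im}\,\theta$ is the term
\begin{equation}
\mu^4\left[(1-k_\Phi)|\Phi|^2+(1-k_\Sigma)|\Sigma|^2\right]=\mu^4(2-k_\Phi-k_\Sigma)f^2\cosh^{1/2}(2\,{\rm Im}\,\theta),
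\label{eq:hubble}
\end{equation}
where we used Eq.~(\ref{eq:dflat}). It gives ${\rm Im}\,\theta$ a ${\rm mass}^2$ equal to $3(2-k_\Phi-k_\Sigma)H^2$, which is positive by Eq.~(\ref{eq:signs}). Terms of this order also shift $u$ and $I$ by fractions $O(\varepsilon^2)$. They are the terms which normally cause the $\eta$ problem, but here they do not depend on the inflaton.

Indeed, $D_4$ contains the rotation by $\pi/2$. An invariant without $\Psi$ can therefore depend on ${\rm Re}\,\theta$ only if it has at least four factors of $\Phi$ or $\Phi^*$. Such invariants can enter Eq.~(\ref{eq:sugra}) in three ways:
\begin{itemize}
\item[{\bf i.}] They can appear in $e^KK^{A\bar B}$, where they are $O(\varepsilon^4)$.
\item[{\bf ii.}] They can appear in the D-flatness conditions. At fixed $u$, $I$, $\theta$, this does not affect the $W_i$. It changes the squared moduli of the fields, and thus $e^KK^{A\bar B}$, by $O(\varepsilon^4)$.
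\item[{\bf iii.}] They can appear in $W_i$. Holomorphy and $U(1)_X$ then require four factors of $\Sigma$ as well. So they are $O(\varepsilon^8)$, or $O(\varepsilon^4)$ relative to $\mu^2$.
\end{itemize}
The last point is the reason for $U(1)_X$. Without it, $S_1\Phi_1^2\Phi_2^2$ would be allowed and would change $V$ by a factor of order unity along the valley.

For real $\theta$, every quartic invariant is a linear combination of $1$ and $s$. The total $\theta$-dependent correction to $U$ is thus $\gamma f^4s/4$, with a single number $\gamma$ of order unity. For instance, $\gamma_K|S_1\Phi_1\Phi_2|^2$ in $K$ and $\gamma_WS_1\Sigma^4\Phi_1^2\Phi_2^2$ in $W$ give $\gamma=-\gamma_K-2f^4\,{\rm Re}\,\gamma_W/\mu^2$. Invariants of higher degree contribute $O(\varepsilon^6)$. So does the response of ${\rm Im}\,\theta$, which is of second order in the $O(\varepsilon^4)$ perturbation and is divided by the $O(\varepsilon^2)$ curvature in Eq.~(\ref{eq:hubble}).

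We next expand Eq.~(\ref{eq:sugra}) in $J$ and $J_-$. The reflection reverses $\theta$, $J_-$ and $W_\pm$, but not $J$. Consequently, to all orders,
\begin{equation}
W_\pm=\lambda_\pm J_\pm+O(\varepsilon^4)J\sin2\theta+O(\varepsilon^4)J_-,
\end{equation}
and no correction can remove the zero of $\Lambda$ on the axis. The metric of the $Y_\pm$ is canonical up to $O(\varepsilon^2)$. All the other quadratic terms in $J$, $J_-$ have coefficients $O(\varepsilon^4)$, which is negligible for $s\ge s_e$. The quadratic form used in Sec.~\ref{subsec:valley} is therefore correct up to a fraction $O(\varepsilon^2)$.

The same accuracy holds for the linear term $-2\mu^2bv^2\,{\rm Re}\,J$, whose coefficient is $O(\varepsilon^6)$. The non-canonical metric of the $S_i$ and the shifts of $u$, $I$ correct this coefficient by $O(\varepsilon^8)$. The mixing of $S_i$ with $Y_\pm$ in the metric needs one factor of $u$ or $u^*$ and two of $\Phi$ or $\Phi^*$, so it also contributes $O(\varepsilon^8)$. The terms of degree eight in $W_i$ and the $\Psi$ dependence of $K$ contribute still less. Any term linear in $J_-$ carries, in addition, a factor $\sin2\theta$. Altogether,
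\begin{equation}
U=-\frac\Delta s\left[1+O(\varepsilon^2)\right]+\frac\gamma4f^4s+O(\varepsilon^6).
\label{eq:Ufull}
\end{equation}
The remainders keep their order under $s\,d/ds$. The kinetic term of $\theta$ is likewise corrected by a fraction $O(\varepsilon^2)$.

It remains to check the stability of $X^A=0$. The part of the potential quadratic in these fields has the form
\begin{equation}
\sum_n\left|\left(\partial_nW_A+O(\varepsilon H)\right)X^A\right|^2+H^2Q_{A\bar B}X^AX^{B*},
\end{equation}
where $n$ runs over the normalized R-neutral fields, $Q$ is of order unity and $Q_{1\bar1}=-12\alpha+O(\varepsilon^2)$. The rows belonging to $u$, $I$, $J$, $J_-$ give four combinations of the $X^A$ the large masses found in Sec.~\ref{subsec:valley}. Since $V$ is stationary in these four variables, the remaining combination is $X^A\propto W_A^*$. This is $S_1$, up to small admixtures $O(\varepsilon^2)$ and $O(\sqrt{\Delta/s})$. Its ${\rm mass}^2$ is $-12\alpha H^2$, which is positive by Eq.~(\ref{eq:signs}). So the term which had to be tuned in Sec.~\ref{subsec:old} now merely stabilizes $S_1$, as is familiar from other models \cite{stabilizer}. The fluctuations of $S_1$ and ${\rm Im}\,\theta$ decay outside the horizon, and the single field formulae apply.

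We can now calculate the effect on $n_s$. Add to $U$ any small function with $s$-derivative $w(s)$. From Eq.~(\ref{eq:N}), the displacement of $s$ at fixed $N_e$ is
\begin{equation}
\delta s=\frac{1-s}{s\Delta}\int_0^s\frac{x^3w(x)}{1-x}\,dx.
\end{equation}
Eq.~(\ref{eq:eta}) gives $d\eta/ds=8\Delta(3-s)/(f^2s^3)$. To first order in $ws^2/\Delta$, we thus have, at $s=s_*$,
\begin{equation}
\delta n_s=\frac8{f^2}\left[(1-2s)w+2s(1-s)\frac{dw}{ds}+\frac{2(3-s)(1-s)}{s^4}\int_0^s\frac{x^3w(x)}{1-x}\,dx\right].
\label{eq:master}
\end{equation}
For constant $w$, the bracket divided by $w$ lies between $0$ and $1-2s+(3-s)/2\le5/2$. Putting $w=\gamma f^4/4$, we obtain
\begin{equation}
|\delta n_s|\le5|\gamma|f^2.
\label{eq:treebound}
\end{equation}
The other terms in Eq.~(\ref{eq:Ufull}) add only $O(\varepsilon^2/N_*)$ and $O(\varepsilon^4)$. In our example, $ws^2/\Delta\approx0.02\gamma$, and Eq.~(\ref{eq:master}) gives $\delta n_s\approx2.1\gamma f^2\approx3\times10^{-4}\gamma$.

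\subsection{Radiative Corrections}
\label{subsec:loops}

The gauge interactions respect continuous rotations of the doublets, but $\lambda_+$ does not. Loop divergences only renormalize $K$, which is already arbitrary. We must still examine the logarithmic terms of the Coleman-Weinberg potential \cite{cw}. The relevant superfields are $Y_\pm$ and $\Psi$, with Dirac mass matrix
\begin{equation}
{\cal M}=f\begin{pmatrix}\lambda_+\sin\theta&\lambda_+\cos\theta\\-\lambda_-\sin\theta&\lambda_-\cos\theta\end{pmatrix}.
\end{equation}
We present the calculation for $\lambda_\pm=\lambda_0$; comparable but unequal values change only numerical factors. The eigenvalues of ${\cal M}{\cal M}^\dagger$ are then $m_n^2=2\lambda_0^2f^2\sin^2\theta$ and $2\lambda_0^2f^2\cos^2\theta$, with eigenvectors $(1,\mp1)/\sqrt2$.

The scalars receive additional squared masses of order $H^2$ from $K$, the D-term and the space-time curvature. Let $3c_HH^2$, with $c_H$ of order unity, be their sum in one Dirac multiplet, measured relative to the fermion. To first order in this splitting, the one-loop potential is $(3c_HH^2/16\pi^2)\sum_nm_n^2[\ln(m_n^2/Q_0^2)-1]$. Since $\sum_nm_n^2$ is constant, the renormalization scale $Q_0$ drops out of the slope, and
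\begin{equation}
\delta U=2\xi f^2\left(\sin^2\theta\ln\sin^2\theta+\cos^2\theta\ln\cos^2\theta\right),\qquad\xi=\frac{c_H\lambda_0^2}{16\pi^2}.
\end{equation}
Its $s$-derivative is $w=-\xi f^2q(s)$, where
\begin{equation}
q(s)=\frac{{\rm artanh}\sqrt{1-s}}{\sqrt{1-s}}=\sum_{n\ge0}\frac{(1-s)^n}{2n+1},\qquad1\le q\le1+\frac12\ln\frac1s.
\end{equation}
Substitution in Eq.~(\ref{eq:master}) yields
\begin{equation}
\delta n_s=8\xi\left[1-(1-s)q-\frac{2(3-s)(1-s)}{s^4}\int_0^s\frac{x^3q(x)}{1-x}\,dx\right].
\end{equation}
The lower bound on $q$ shows that the bracket is negative for $s\le1/2$. The upper bound, together with $1-x\ge1-s$, then gives
\begin{equation}
|\delta n_s|\le\frac{|c_H|\lambda_0^2}{16\pi^2}\left[\frac{27-25s_*}{2}+(10-6s_*)\ln\frac1{s_*}\right].
\label{eq:loopbound}
\end{equation}
In our example, this is below $8\times10^{-4}|c_H|$. It is because of this correction that we took $\lambda_\pm=0.1$ rather than unity.

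The F-terms also produce holomorphic scalar mass terms $B$, each of which contributes of order $|B|^2\ln m_n^2/16\pi^2$. Those from $W_1$ have $B=O(\mu^2\varepsilon^2)$. They give $w\sim C/s$, with $C=O(\varepsilon^4/8\pi^2)$, and Eq.~(\ref{eq:master}) yields $|\delta n_s|\lesssim8|C|/(f^2s_*)$. This is about $3\times10^{-5}$ in the example. Those from $W_\pm$ have $|B|^2\sim\lambda_0^2V_0\Delta/s$. They multiply $\Delta$ by $1+O(\lambda_0^2\ln s/16\pi^2)$ and, like the loop correction to the kinetic term, change $n_s$ only by $O(\lambda_0^2/16\pi^2N_*)$. The ordinary soft terms obey the same $D_4\times U(1)_X$ selection rules, and we neglect them since $m_{3/2}\ll H$.

The comparison with the naturalness criteria of Ref.~\cite{laz} is as follows:
\begin{itemize}
\item[{\bf i.}] No inflationary coupling constant needs to be smaller than $0.1$. The standard and shifted examples there have a trilinear coupling between $4\times10^{-4}$ and $4\times10^{-3}$.
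\item[{\bf ii.}] The K\"ahler potential, and not only the superpotential, has the most general form.
\item[{\bf iii.}] The slope is classical, and the leading radiative correction is bounded by Eq.~(\ref{eq:loopbound}).
\item[{\bf iv.}] The tuning of $\alpha$ is replaced by the inequalities in Eq.~(\ref{eq:signs}). In the example, $n_s$ changes by less than $10^{-3}$ per unit of $\gamma$ or $c_H$, while in Eq.~(\ref{eq:oldsens}) it changes by $12$ or $28$ per unit of $\alpha$.
\end{itemize}

\section{The Evolution after Inflation}
\label{sec:after}

\subsection{The Termination of Inflation and the Monopoles}
\label{subsec:exit}

When $\theta$ reaches the axis, $J$ starts growing. The logarithmic slope of $V$ in this direction is $\sqrt2bv^2f/\mu^2=O(1/\varepsilon)$, about $18$ in the example, so slow roll does not resume. We will show, using the leading potential in Eq.~(\ref{eq:V}), that the homogeneous motion ends in a SUSY vacuum without restoring $G_{PS}$.

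The energy density can only decrease. So $(u,I,J)$ stays in the set $\Omega$ defined by $\sum_i|W_i|^2\le\mu^4$. We require that $\Omega$ be compact and that $u$, $I$ and the Jacobian $\partial(W_1,W_2,W_3)/\partial(u,I,J)$ have no zeros on it.

To see that this is possible, take $a_3=b_{2,3}=c_{2,3}=0$, positive $a$, $c$, $d$, and $\mu_2,\mu_3>\mu$, as in Eq.~(\ref{eq:example}). The set $\Omega$ is then bounded, and on it
\begin{equation}
{\rm Re}\,u^2>0,\qquad{\rm Re}\,I>0,\qquad{\rm Re}\,(buJ+cJ^2)\ge0.
\label{eq:omega}
\end{equation}
The Jacobian is proportional to $u(bu+2cJ)$. If it vanished, we would have $buJ+cJ^2=-b^2u^2/4c$, in contradiction with Eq.~(\ref{eq:omega}). By compactness, the requirement holds on an open set of complex couplings around these values.

The angle is confined as well. Eq.~(\ref{eq:V}) implies $\Lambda^2\ge\lambda^2(s+t)/(1+t)$. By Eq.~(\ref{eq:min}), the energy left at the end of slow roll then permits only $s+t\lesssim s_e$, which is a small neighborhood of $\theta=0$.

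Now consider a stationary point in the accessible region. Since $V<\mu^4$, it has $J\ne0$. The function $\Lambda^2$ increases strictly with $s$ and, at $s=0$, with $t$. So stationarity in $\theta$ gives $\theta=0$, and thus $\Lambda=J_\pm=0$. As the Jacobian is non-zero, stationarity in $u$, $I$, $J$ then gives $W_i=0$. Every stationary point is therefore an isolated SUSY vacuum, and the bounded, damped motion must approach one of them. Moreover, the $W_i$ make $\Omega$ an unbranched covering of a ball. Each connected component of $\Omega$ thus contains exactly one vacuum, which is selected already during inflation. Being a non-degenerate solution of $W_A=0$, it persists for any $K$ and in the presence of the higher order terms of $W$.

At no time does $u$ or $I$ vanish. In the example, $u=0$ would cost an energy density of at least $\mu_2^4\approx5\mu^4$. The symmetries $G_{PS}$, $U(1)_X$, $D_4$ and $Z_2$ are all broken during inflation, and the exit merely restores a reflection. Hence this transition produces no monopoles, strings or walls by the Kibble mechanism \cite{kibble}. As in the shifted and smooth versions, this argument does not cover possible non-thermal defect production by inhomogeneities during the oscillations.

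\subsection{Reheating and Leptogenesis}
\label{subsec:reheat}

The last stage is treated by the perturbative estimates of Ref.~\cite{laz}. In the vacuum, the five superfields $X^A$ pair up with $u$, $I$, $J$, $\theta$, $J_-$, so no new light state is left. The two pairs containing $Y_\pm$ have masses of order $\lambda_\pm v$. The other three have the ${\rm mass}^2$ matrix $\sum_n\partial_nW_i\,(\partial_nW_j)^*$. In the example, $u=v^2$, $J\approx0.87v^2$ and $(|\Phi|^2,|\Psi|^2,|\Sigma|^2)\approx(1.33,0.57,0.75)v^2$, and this matrix is
\begin{equation}
v^6\begin{pmatrix}6.8&0.95&4.95\\0.95&32&0\\4.95&0&33.3\end{pmatrix}.
\end{equation}
The masses are about $0.95$, $2.2$ and $2.3$ times $10^{13}~{\rm GeV}$.

All three eigenstates contain the Higgs mode $(\delta\bar\nu^c_H+\delta\nu^c_H)/\sqrt2$. They can thus decay into right handed neutrinos or sneutrinos through the second coupling in Eq.~(\ref{eq:ps}). Let the longest-lived state have mass $m$ and couple with strength $\zeta$ relative to the pure Higgs mode. If only the lightest right handed neutrino, with mass $M_1$, is accessible, then \cite{laz}
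\begin{equation}
\Gamma\approx\frac{\zeta^2}{8\pi}\left(\frac{M_1}{v}\right)^2m,\qquad T_r\approx\frac17(\Gamma M_P)^{1/2},
\end{equation}
where $M_P=1.22\times10^{19}~{\rm GeV}$. For $m\approx10^{13}~{\rm GeV}$, the gravitino constraint $T_r\lesssim10^9~{\rm GeV}$ becomes $\zeta M_1\lesssim9\times10^{10}~{\rm GeV}$.

Since $M_1\gg T_r$, these neutrinos decay out of equilibrium and create a lepton asymmetry \cite{lepto}. For hierarchical masses, the asymmetry per decay is $3M_1m_{\nu_3}\delta/[8\pi(174~{\rm GeV})^2]$, with an effective phase $|\delta|\le1$ \cite{di}. With $3T_r/2m$ neutrinos per unit entropy and $m_{\nu_3}=0.05~{\rm eV}$, the lepton-to-entropy ratio is
\begin{equation}
|Y_L|\approx3\times10^{-9}\,|\delta|\,\frac{T_r}{10^9~{\rm GeV}}\,\frac{M_1}{10^{11}~{\rm GeV}}\,\frac{10^{13}~{\rm GeV}}{m}.
\end{equation}
The observed baryon asymmetry requires $|Y_L|\approx2.5\times10^{-10}$. In the example, $\zeta\approx0.015$ if the mixing of this neutrino with $\chi$ is neglected. Then $M_1=2\times10^{12}~{\rm GeV}$ gives $T_r\approx3\times10^8~{\rm GeV}$, consistently with $N_*\approx48$, and $|\delta|\sim10^{-2}$ is enough. For $\zeta\sim1$, one needs $M_1\approx9\times10^{10}~{\rm GeV}$ and $|\delta|\sim0.1$. As in Ref.~\cite{laz}, such masses correspond to a small Majorana coupling in the matter sector. We have not attempted a fit of the fermion masses and mixings.

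\section{Conclusions}
\label{sec:concl}

SUSY hybrid inflation can be realized in a GUT without tuning the K\"ahler potential or giving it a special form. In the PS model presented here, a $D_4$ symmetry keeps the Hubble induced masses away from the inflaton, and a gauged $U(1)$ suppresses the dangerous superpotential terms. Two renormalizable couplings generate the slope and end inflation.

For an open set of couplings, the spectral index is given by Eq.~(\ref{eq:ns}), up to the corrections bounded in Eqs.~(\ref{eq:treebound}) and (\ref{eq:loopbound}). Our example gives $n_s\approx0.968$, a running of about $-6.5\times10^{-4}$ and negligible tensor modes. The measured amplitude is obtained with $G_{PS}$ broken at the unification scale, and this group remains broken during and after inflation.

The price is ten additional singlets, the symmetry $D_4\times U(1)_X$ and the two signs in Eq.~(\ref{eq:signs}). As in Ref.~\cite{laz}, the mass scale is an input, the global symmetries are imposed on all operators, and $K$ is expanded in units of $m_P$. A substantially lower cutoff would increase $\gamma$ and $c_H$. The homogeneity needed for the onset of inflation has not been addressed. The scenario would be excluded by a detection of primordial tensor modes or, for the standard thermal history, by a spectral index established well above $0.97$.

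\end{document}
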